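\documentclass[12pt]{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\half}{\tfrac12}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Unconditional bounds for moments at relative extrema]
{Unconditional bounds for moments of the Riemann \\ zeta-function at its relative extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without assuming the Riemann hypothesis, we prove a lower bound of the conjectured order for the $2k$th moment of the extreme values of $|\zeta(\frac12+it)|$ between consecutive ordinates of zeros. The bound holds for all real $k>0$, and a version of it holds in every interval $(T,T+H]$ with $40\log\log T\le H\le T$. For the extreme values between zeros on the critical line, and for the values at all relative extrema, we determine the order of the $2k$th moment unconditionally when $0<k\le 2$.
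\end{abstract}

\maketitle

\section{Introduction}

Arrange the ordinates $\gamma$ of the non-trivial zeros of the Riemann zeta-function $\zeta(s)$ in increasing order, with multiplicity, and write $\gamma^+$ for the successor of $\gamma$. We study the moments
\[
\M_k(T)=\frac1{N(T)}\sum_{0<\gamma\le T} m(\gamma)^{2k},\qquad m(\gamma)=\max_{\gamma\le t\le\gamma^+}\big|\zeta(\half+it)\big|,
\]
where $N(T)\sim\frac{T}{2\pi}\log T$ is the number of terms in the sum.

Earlier estimates for these moments rest on the Riemann hypothesis (RH). Under that assumption Conrey and Ghosh \cite{CG} proved that $\M_1(T)\sim\frac12(e^2-5)\log T$, and lower order terms were found by Hughes, Lugmayer and Pearce-Crump \cite{HLP}. Conrey \cite{C} gave explicit bounds of order $(\log T)^4$ for $\M_2(T)$; see also Hall \cite{Hall}. For every natural number $k$, Milinovich \cite{M} showed on RH that
\[
(\log T)^{k^2-\varepsilon}\ll \M_k(T)\ll(\log T)^{k^2+\varepsilon},
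\]
and he conjectured that
\begin{equation}\label{conj}
\M_k(T)\asymp(\log T)^{k^2}.
\end{equation}
Using the work of Harper \cite{Ha}, Ivi\'c \cite{I} proved \eqref{conj} on RH for integers $k\ge2$, along with its analogue in intervals of length $T^\alpha$ for fixed $0<\alpha\le1$. The joint moment estimates of Curran and Heycock \cite{CH} extend the conditional upper bound to real $k\ge\frac12$.

Our first theorem gives the lower bound in \eqref{conj} with no hypothesis and for all real $k>0$. It also applies to much shorter intervals.

\begin{theorem}\label{th1}
Let $k>0$ be real. If $T$ is sufficiently large and $40\log\log T\le H\le T$, then
\[
\sum_{T<\gamma\le T+H}\ \max_{\gamma\le t\le\gamma^+}\big|\zeta(\half+it)\big|^{2k}\ \gg\ H\log T\,(\log H)^{k^2},
\]
where the implied constant depends only on $k$. In particular, $\M_k(T)\gg(\log T)^{k^2}$.
\end{theorem}

When RH is not assumed there are two other natural ways of collecting the extreme values. Let $Z(t)$ be Hardy's function, so that $|Z(t)|=|\zeta(\frac12+it)|$. Let $\gamma_0<\gamma_0^+$ denote consecutive distinct ordinates of zeros \emph{on the critical line}, and let $m_0(\gamma_0)$ be the maximum of $|Z|$ on $[\gamma_0,\gamma_0^+]$. We put
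\[
\M_k^0(T)=\frac1{N(T)}\sum_{0<\gamma_0\le T}m_0(\gamma_0)^{2k}
\quad\text{and}\quad
\M_k^*(T)=\frac1{N(T)}\sum_{\substack{0<\lambda\le T\\ Z'(\lambda)=0}}|Z(\lambda)|^{2k}.
\]
For $k>0$ the second sum accounts for every relative extremum of $|\zeta(\frac12+it)|$, and on RH we have $\M_k^0(T)=\M_k(T)$.

\begin{theorem}\label{th2}
Let $k>0$ be real. For sufficiently large $T$ we have
\[
(\log T)^{k^2}\ \ll\ \M_k^0(T)\ \ll\ \frac1T\int_0^{3T}\big|\zeta(\half+it)\big|^{2k}\,dt,
\]
and the same two bounds hold for $\M_k^*(T)$. The lower bound for $\M_k^0(T)$ also holds for every real $k\le0$. The implied constants depend only on $k$.
\end{theorem}

The estimate $\int_0^T|\zeta(\frac12+it)|^{2k}dt\ll_k T(\log T)^{k^2}$ was proved for $0\le k\le2$ by Heap, Radziwi\l\l\ and Soundararajan \cite{HRS}, and for all $k\ge0$ on RH by Harper \cite{Ha}. We therefore obtain the following.

\begin{corollary}
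Unconditionally, $\M_k^0(T)\asymp\M_k^*(T)\asymp(\log T)^{k^2}$ for every real $k$ with $0<k\le2$. On RH, \eqref{conj} holds for every real $k>0$.
\end{corollary}

For $k\ge\frac12$ the upper bound for $\M_k^0(T)$ in the corollary can also be deduced from \cite{CH}. The case $k=0$ of Theorem \ref{th2} is Selberg's theorem \cite{Se} that a positive proportion of the zeros lie on the critical line.

We do not remove RH from the upper bound for $\M_k(T)$ itself, nor from the upper bounds for $\M_k^0(T)$ and $\M_k^*(T)$ when $k>2$. For any of the three moments, an upper bound of order $(\log T)^{k^2}$ for all $k$ would imply the Lindel\"of hypothesis. We also leave open the asymptotic formula suggested in \cite{M}.

\section{Initial Manipulations}

Throughout, $T$ is large and
\[
L=\log(T/2\pi),\qquad U=4\log\log T.
\]
Implied constants may depend on $k$ and on the fixed parameters $q$, $r$ and $\varepsilon$.

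Write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$, and let $\chi(\frac12+it)=e^{-2i\theta(t)}$. Then $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ is real for real $t$, and it is analytic in the half-plane $\Re t>0$. For bounded $\sigma$ and $t\asymp T$, Stirling's formula gives
\begin{equation}\label{stirling}
|\chi(\sigma+it)|\asymp e^{L(1/2-\sigma)},\qquad \frac{\chi'}{\chi}(\sigma+it)=-L+O(1),\qquad \theta'(t)=\frac12\log\frac t{2\pi}+O\Big(\frac1T\Big).
\end{equation}

On RH, $Z(t)$ has just one stationary point between consecutive positive zeros, and so
\[
m(\gamma)^{2k}=k\int_\gamma^{\gamma^+}|Z'(t)|\,|Z(t)|^{2k-1}\,dt .
\]
This identity is the starting point of \cite{M} and \cite{I}. Without RH, $Z(t)$ might oscillate many times between $\gamma$ and $\gamma^+$, and a lower bound for the integral no longer gives one for $m(\gamma)$. We work instead with a derivative of high order, which we shall show to be relatively small far from the ordinates of zeros. Put
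\[
f(z)=e^{iLz/2}\zeta(\half+iz)\quad\text{and}\quad F_r(s)=\Big(1+\frac2L\frac{d}{ds}\Big)^{r}\zeta(s),
\]
where $r\ge0$ is an integer. Then $F_r(s)=\sum_n(1-2L^{-1}\log n)^rn^{-s}$ for $\Re s>1$, and $F_1$ is a variant of the auxiliary function of \cite{CG}. For real $t$ we have $|f(t)|=|Z(t)|$ and
\begin{equation}\label{fr}
|f^{(r)}(t)|=(L/2)^r\,|F_r(\half+it)|.
\end{equation}
By the functional equation and \eqref{stirling},
\begin{equation}\label{sym}
|f(x+iv)|\asymp|Z(x+iv)|\asymp e^{L|v|/2}\,\big|\zeta(\half+|v|+ix)\big|\qquad(x\asymp T,\ |v|\le2).
\end{equation}
Since $Z$ is real, we also have
\begin{equation}\label{phase}
\Im\frac{f'}{f}(t)=\frac L2-\theta'(t)=O(1)\qquad(t\asymp T,\ Z(t)\ne0).
\end{equation}
Finally, Littlewood proved that $\gamma^+-\gamma\to0$ as $\gamma\to\infty$ (Theorem 9.11 of \cite{T}). We may therefore suppose that $\gamma^+-\gamma\le1$ for all the ordinates that occur below.

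\section{Auxiliary Theorems and the Proofs of Theorems \ref{th1} and \ref{th2}}

Theorem \ref{th1} follows from the first two theorems of this section, and Theorem \ref{th2} rests on the last two. All four are unconditional.

\begin{theorem}\label{A}
Let $k>0$ and let $r\ge2/k$ be an integer. For $T\le t\le2T$ we have
\[
|F_r(\half+it)|^{2k}\ll1+\sum_{|\gamma-t|\le U+2}m(\gamma)^{2k}\Big\{\frac1{(1+L|t-\gamma|)^2}+\frac1{(1+L|t-\gamma^+|)^2}\Big\}.
\]
\end{theorem}

\begin{theorem}\label{B}
Let $k>0$ and let $r\ge0$ be an integer. For $10U\le H\le T$ we have
\[
\int_{T+U+3}^{T+H-U-3}|F_r(\half+it)|^{2k}\,dt\gg H(\log H)^{k^2}.
\]
\end{theorem}

\begin{theorem}\label{Cth}
Let $k$ be any real number and let $\varepsilon>0$. For $T^{1/2+\varepsilon}\le H\le T$ we have
\[
\sum_{T<\gamma_0<\gamma_0^+\le T+H}m_0(\gamma_0)^{2k}\gg H(\log T)^{k^2+1}.
\]
\end{theorem}

\begin{theorem}\label{D}
Let $k>0$. Then
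\[
\sum_{\substack{T<\lambda\le2T\\ Z'(\lambda)=0}}|Z(\lambda)|^{2k}\ll\log T\,\Big(T+\int_{T/2}^{3T}|Z(t)|^{2k}\,dt\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $r=\lceil2/k\rceil$ and integrate the inequality of Theorem \ref{A} over the range in Theorem \ref{B}. Only ordinates in $(T,T+H]$ occur, and we find that
\[
H(\log H)^{k^2}\ll H+\frac1L\sum_{T<\gamma\le T+H}m(\gamma)^{2k}.
\]
Since $H\to\infty$ with $T$, the first term on the right may be dropped. The bound for $\M_k(T)$ comes from the interval $(T/2,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Each maximum $m_0(\gamma_0)$ is attained at a zero of $Z'$ in the open interval $(\gamma_0,\gamma_0^+)$. Hence all the lower bounds follow from Theorem \ref{Cth}, applied to $(T/2,T]$. That theorem also shows that $\gamma_0^+\le2T$ whenever $\gamma_0\le T$. So for $k>0$ both $N(T)\M_k^0(T)$ and $N(T)\M_k^*(T)$ are at most
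\[
\sum_{\substack{0<\lambda\le2T\\ Z'(\lambda)=0}}|Z(\lambda)|^{2k}\ll\log T\,\Big(T+\int_0^{3T}|Z(t)|^{2k}\,dt\Big),
\]
where we have summed Theorem \ref{D} over dyadic intervals. The integral is $\gg T$ by Theorem \ref{B} with $r=0$, and the upper bounds follow.
\end{proof}

\noindent{\sc Remarks.}

\begin{enumerate}
\item The proof of Theorem \ref{th1} uses no zero-density estimate and no upper bound for a moment of $\zeta(s)$. This is why $H$ can be so small.

\item For $r=0$, bounds like that of Theorem \ref{B} go back to Ramachandra and Balasubramanian; see \cite{R}. The use of a doubly exponential kernel to reach $H\asymp\log\log T$ comes from that work. The case $r=0$, $H=T$, with $k>0$ real, is a theorem of Heap and Soundararajan \cite{HS}.

\item Theorem \ref{Cth} is proved by carrying out Selberg's method \cite{Se} with respect to a measure that imitates $|\zeta(\frac12+it)|^{2k}dt$.
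\end{enumerate}

\section{Lemmas}

The first three lemmas concern the local size of $\zeta(s)$, and in them $k>0$. Let $\kappa(w)=\exp(1-\cos(w/2))$. Since $\cos1>\frac12$, we have
\begin{equation}\label{kappa}
|\kappa(w)|\le\exp\big(1-\tfrac14e^{|\Im w|/2}\big)\qquad(|\Re w|\le2).
\end{equation}
When $|\Im w|\ge U$ this is $O(\exp(-\frac14\log^2T))$.

\begin{lemma}\label{poisson}
Let $q>0$ and $r\ge0$. For $T/2\le t\le3T$ and $0<a\le1$ we have
\[
|F_r(\half+a+it)|^q\ll1+\int_{-U}^U|F_r(\half+it+iu)|^q\,\frac{a\,du}{a^2+u^2}.
\]
\end{lemma}

\begin{proof}
The function $|F_r(\frac12+it+w)\kappa(w)|^q$ is subharmonic on the rectangle $0\le\Re w\le2$, $|\Im w|\le U$. We have $F_r\ll T$ on this rectangle and $F_r\ll1$ on its right side. By \eqref{kappa}, the function is $O(1)$ on all sides but the left. Subtract from it the Poisson integral, for the half-plane $\Re w>0$, of its values on the left side (extended by zero). By the maximum principle the difference is at most $O(1)$ throughout the rectangle. Now take $w=a$, and note that $\kappa(a)\ge1$.
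\end{proof}

For $T-1\le t\le2T+1$ and $0<R\le1$ we define a maximal function of Peetre's type \cite{P} by
\[
Z^*(t,R)=1+\max_{|u|\le U+1}|Z(t+u)|\,(1+|u|/R)^{-1/k}.
\]

\begin{lemma}\label{growth}
For complex $z$ with $|z|\le1$ we have
\[
|f(t+z)|\asymp|Z(t+z)|\ll Z^*(t,R)\,(1+|z|/R)^{1/k}\,e^{L|\Im z|/2}.
\]
\end{lemma}

\begin{proof}
This is clear for real $z$. If $z=x+iv$ with $v\neq0$, then Lemma \ref{poisson} with $r=0$ and $q=k/2$ gives
\[
\big|\zeta(\half+|v|+i(t+x))\big|^q\ll Z^*(t,R)^q\int_{-\infty}^\infty\Big(1+\frac{|x|+|u|}R\Big)^{1/2}\frac{|v|\,du}{v^2+u^2}\ll Z^*(t,R)^q\Big(1+\frac{|z|}R\Big)^{1/2}.
\]
The lemma now follows from \eqref{sym}.
\end{proof}

Next put
\[
W(t)=1+L\int_{T/2}^{3T}\frac{|Z(\tau)|^{2k}}{(1+L|\tau-t|)^2}\,d\tau,
\]
and note that
\begin{equation}\label{slow}
W(t')\le(1+L|t-t'|)^2\,W(t).
\end{equation}

\begin{lemma}\label{maximal}
For $T-1\le t\le2T+1$ we have $Z^*(t,1/L)^{2k}\ll W(t)$.
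\end{lemma}

\begin{proof}
Let $|t'-t|\le U+1$. By subharmonicity, \eqref{sym} and Lemma \ref{poisson},
\begin{align*}
|Z(t')|^{2k}&\ll L^2\iint_{|x|,|v|\le1/L}|Z(t'+x+iv)|^{2k}\,dx\,dv\\
&\ll1+L^2\int_{T/2}^{3T}|Z(\tau)|^{2k}\iint_{|x|,|v|\le1/L}\frac{|v|\,dx\,dv}{v^2+(\tau-t'-x)^2}\,d\tau.
\end{align*}
The inner double integral is $\ll L^{-1}(1+L|\tau-t'|)^{-2}$. Thus $|Z(t')|^{2k}\ll W(t')$, and \eqref{slow} completes the proof.
\end{proof}

The remaining lemmas concern random Euler products, and in them $k$ is any real number. Let the $X(p)$, for $p$ prime, be independent and uniformly distributed on the unit circle, and extend $X$ completely multiplicatively to the positive rationals. Given $3\le y\le Y$ and $\Re w\ge0$, put
\[
\ell_p(w)=\sum_{\nu\ge1}\frac{X(p)^\nu}{\nu p^{\nu(1/2+w)}},\qquad P(w)=\exp\sum_{p\le y}\ell_p(w),\qquad Q(w)=\exp\sum_{y<p\le Y}\ell_p(w).
\]
Powers of $P(w)$ are defined through this logarithm. By Mertens' theorem,
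\[
S:=\E|P(0)|^{2k}=\prod_{p\le y}\Big(1+\frac{k^2}p+O\Big(\frac1{p^2}\Big)\Big)\asymp(\log y)^{k^2}.
\]
We change the probability measure by setting $\E_kG=S^{-1}\E\big(G\,|P(0)|^{2k}\big)$, and we write $\|G\|_q=(\E_k|G|^q)^{1/q}$ for $q\ge1$. Under the new measure the $X(p)$ are still independent. They have density $1+O(p^{-1/2})$, and they remain uniform for $p>y$.

The letter $C$ denotes a positive constant, depending at most on $k$ and $q$, which may change from line to line. The letter $\alpha$ denotes a real number with $|\alpha|\le1+|k|$.

\begin{lemma}\label{euler}
Let $g=\sum_pg_p$ be a finite sum in which $g_p$ is a function of $X(p)$ alone, $\E g_p=0$, and $|g_p|\le b_pp^{-1/2}$ with $b_p\ll1$. If $\beta=\sum_pb_p/p$, then
\begin{equation}\label{expmom}
\|e^{|g|}\|_q\ll e^{C\beta}\quad\text{and}\quad\|e^g-1\|_2\ll\beta^{1/2}e^{C\beta}.
\end{equation}
In particular, if $\Re w,\Re w'\ge0$ and $\omega=|w-w'|\log y$, then
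\begin{equation}\label{ratio}
\big\|P(w)^\alpha P(w')^{-\alpha}\big\|_q\ll(1+\omega)^C,\qquad\big\|P(w)/P(w')-1\big\|_2\ll\omega^{1/2}(1+\omega)^C,
\end{equation}
and
\begin{equation}\label{others}
\|Q(w)\|_q\ll\Big(\frac{\log Y}{\log y}\Big)^C,\qquad\|1/P(0)\|_q\ll(\log y)^C,\qquad\|P'(w)/P(w)\|_q\ll\log y.
\end{equation}
\end{lemma}

\begin{proof}
Both $\E_kg_p$ and $|g_p|^2$ are $O(b_p/p)$. So for bounded complex $c$, both $\E_ke^{cg_p}$ and $\E_k|e^{cg_p}|$ equal $1+O(b_p/p)$. By independence, $\E_ke^{cg}$ and $\E_k|e^{cg}|$ equal $1+O(\beta e^{C\beta})$. The first bound in \eqref{expmom} follows because $e^{q|g|}$ is at most the sum of $|e^{cg}|$ over $c\in\{\pm2q,\pm2iq\}$. The second follows on expanding $|e^g-1|^2$.

We have $\ell_p(w)\ll p^{-1/2}$ and $\ell_p'(w)\ll p^{-1/2}\log p$. For \eqref{ratio} we may therefore take $b_p\ll\min(1,|w-w'|\log p)$, and then $\beta\ll\log(1+\omega)$ by Mertens' estimates. The first two bounds in \eqref{others} come from taking $b_p\ll1$. For the third, take $g_p=\ell_p'(w)/\log y$ for $p\le y$, so that $\beta\ll1$.
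\end{proof}

We approximate powers of $P$ by short polynomials, truncating the exponential series separately on blocks of primes. This device is due to Harper \cite{Ha} and to Radziwi\l\l\ and Soundararajan \cite{RS}; see also \cite{HRS,HS}. Let $K\ge2$ be an integer and put $K_j=K+j$ for $j\ge0$. For real $u$ define
\[
\mathcal P_j(u)=\sum_{e^{-j-1}<\frac{\log p}{\log y}\le e^{-j}}\ \sum_{\nu\le K_j}\frac{X(p)^\nu}{\nu p^{\nu(1/2+iu)}},\qquad
A_\alpha(u)=\prod_{j\ge0}\ \sum_{n=0}^{K_j}\frac{(\alpha\mathcal P_j(u))^n}{n!}.
\]
Only finitely many factors differ from $1$. Since $\sum_je^{-j}K_j^2\le6K^2$, the product $A_\alpha(u)$ is a linear combination of the $X(n)$ with $n\le y^{6K^2}$. For $|\alpha|\le1$ its coefficients are dominated by those of $P(0)$, and so
\begin{equation}\label{trivial}
|A_\alpha(u)|\le y^{6K^2}\qquad(|\alpha|\le1).
\end{equation}

\begin{lemma}\label{poly}
Uniformly in $u$, $j$, $y$ and $K$ we have
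\[
\|\mathcal P_j(u)\|_q\ll1\quad\text{and}\quad\|A_\alpha(u)P(iu)^{-\alpha}-1\|_q\ll2^{-K/2}.
\]
Moreover, if $K$ is large in terms of $k$ and
\begin{equation}\label{good}
|\mathcal P_j(0)|\le\frac{K_j}{10(1+|k|)}\qquad\text{for all }j\ge0,
\end{equation}
then $|A_\alpha(0)|\asymp|P(0)|^\alpha$.
\end{lemma}

\begin{proof}
In each block $\sum1/p\ll1$, so $\|e^{|\mathcal P_j(u)|}\|_q\ll1$ by \eqref{expmom}. For complex $z$ we have
\[
\Big|e^{-z}\sum_{n=0}^{K_j}\frac{z^n}{n!}-1\Big|\le e^{|z|}\sum_{n>K_j}\frac{|z|^n}{n!}\le2^{-K_j}e^{3|z|}.
\]
The terms with $\nu>K_j$ that were omitted from $\mathcal P_j$ have sum $O(2^{-K_j/2})$. Hence
\[
A_\alpha(u)P(iu)^{-\alpha}=\prod_j(1+\epsilon_j),\qquad\epsilon_j\ll2^{-K_j}e^{3|\alpha\mathcal P_j(u)|}+2^{-K_j/2},
\]
where the $\epsilon_j$ are independent. Expanding the product, we get
\[
\Big\|\prod_j(1+\epsilon_j)-1\Big\|_q\le\prod_j(1+\|\epsilon_j\|_q)-1\ll2^{-K/2}.
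\]
If $u=0$ and \eqref{good} holds, then $\epsilon_j\ll2^{-K_j/2}$ pointwise, since $e^{3/10}<\sqrt2$. The product is then $1+O(2^{-K/2})$.
\end{proof}

Put $\Omega=A_k(0)P(0)^{-k}$, so that $\|\Omega-1\|_q\ll2^{-K/2}$. The substitution $X(p)=p^{-it}$ turns each of these random variables into a function of $t$, which we denote by the same symbol. On an interval $I$ we define the measure
\[
d\mu=\frac{|A_k(0)|^2}{S\,|I|}\,dt,
\]
and we let $\mathcal E$ be the set of $t\in I$ at which \eqref{good} fails.

\begin{lemma}\label{transfer}
Let $0<\delta\le1$, and let $G$ be a linear combination of the $X(n_1/n_2)$ with $n_1\le N_1$ and $n_2\le N_2$. If $N_1N_2\,y^{6K^2}\le\delta|I|$, then
\[
\int_I|G|^2\,d\mu=(1+O(\delta))\,\|G\Omega\|_2^2.
\]
If $y^{7K^2}\le\delta|I|$, then $\mu(I)=1+O(\delta+2^{-K/2})$, and $\mu(\mathcal E)\ll_nK^{-n}$ for each natural number $n\le K$.
\end{lemma}

\begin{proof}
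Montgomery and Vaughan \cite{MV} showed that
\[
\int_I\Big|\sum_ja_je^{i\vartheta_jt}\Big|^2dt=\big(|I|+O(1/d)\big)\sum_j|a_j|^2
\]
when the real numbers $\vartheta_j$ are spaced at least $d$ apart. The frequencies of $GA_k(0)$ are logarithms of fractions with numerator at most $N_1y^{6K^2}$ and denominator at most $N_2$, so we may take $1/d\ll\delta|I|$. The values of $X$ at distinct fractions are orthonormal, so the sum of the squared moduli of the coefficients is $\E|GA_k(0)|^2=S\|G\Omega\|_2^2$. This proves the first claim, and the choice $G=1$ gives the second.

For the third, take $G=\mathcal P_j(0)^n$, for which $N_1=y^{K^2}$ and $N_2=1$ are admissible. Lemma \ref{poly} gives $\int_I|\mathcal P_j(0)|^{2n}d\mu\ll_n1$. Hence $\mu(\mathcal E)\ll_n\sum_jK_j^{-2n}\ll K^{-n}$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $d\le1$ be the distance from $t$ to the nearest ordinate, and put
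\[
R=\max(d,1/L),\qquad Z^*=Z^*(t,R),\qquad\varrho=\tfrac14\sqrt{R/L}\le\tfrac14R.
\]
We claim that
\begin{equation}\label{disc}
f(t+z)\ll Z^*\qquad\text{for }|z|\le\varrho/2.
\end{equation}
If $R=1/L$ this is contained in Lemma \ref{growth}. Otherwise $f(t+z)\ne0$ for $|z|<R$, because a zero $z$ would give a zero of $\zeta(s)$ with ordinate $t+\Re z$. We may then write
\[
g(z)=\log\frac{f(t+z)}{f(t)}=\sum_{j\ge1}c_jz^j\qquad(|z|<R).
\]
Let $\Lambda=\log(Z^*/|f(t)|)\ge0$. By Lemma \ref{growth},
\begin{equation}\label{reg}
\Re g(z)\le\Lambda+\tfrac12L|\Im z|+O(1)\qquad(|z|<R).
\end{equation}
The Borel--Carath\'eodory inequality for Taylor coefficients gives $|c_j|\le2(\Lambda+O(LR))R^{-j}$. Since $\sum_{j\ge2}(\varrho/R)^j\le1/(12LR)$ and $LR\ge1$, it follows that
\begin{equation}\label{linear}
|g(z)-c_1z|\le\tfrac16\Lambda+O(1)\qquad(|z|\le\varrho).
\end{equation}
Comparing \eqref{reg} and \eqref{linear} at the real points $z=\pm\varrho$, we see that $\varrho|\Re c_1|\le\frac76\Lambda+O(1)$. Also $\Im c_1=O(1)$ by \eqref{phase}. So for $|z|\le\varrho/2$ we have
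\[
\Re g(z)\le\tfrac7{12}\Lambda+\tfrac16\Lambda+O(1)\le\Lambda+O(1),
\]
which is \eqref{disc}.

Cauchy's estimate, \eqref{fr} and \eqref{disc} now give
\[
F_r(\half+it)\ll Z^*(L\varrho)^{-r}\ll Z^*(LR)^{-r/2}.
\]
As $rk\ge2$, there is some $u$ with $|u|\le U+1$ such that
\[
|F_r(\half+it)|^{2k}\ll\frac{(Z^*)^{2k}}{(LR)^2}\ll1+\frac{|Z(t+u)|^{2k}}{(LR+L|u|)^2}.
\]
Choose $\gamma$ with $\gamma\le t+u\le\gamma^+$. Then $|\gamma-t|\le U+2$ and $|Z(t+u)|\le m(\gamma)$. Let $d'=\min(|t-\gamma|,|t-\gamma^+|)$. If $t\in[\gamma,\gamma^+]$ then $d'=d\le R$, and otherwise $d'\le|u|$. In both cases $1+Ld'\le2(LR+L|u|)$, and Theorem \ref{A} follows.

\section{Proof of Theorem \ref{B}}

We first bound the $2k$th moment of a short Dirichlet polynomial $D$ by that of $F_r$, and then estimate the moment of $D$ from below. Put
\[
\xi=H^{1/8},\qquad a=1/\log\xi,\qquad I=[T+3U+3,\ T+H-3U-3],
\]
so that $1/L\le a=o(1)$ and $|I|\ge H/3$. Let $B>2+1/k$ be an integer, large in terms of $k$, and define
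\[
\Phi(w)=B!\,a^B\,\frac{\xi^w\kappa(w)}{w^{B+1}},\qquad\Phi_r(w)=\Big(1-\frac2L\frac d{dw}\Big)^r\Phi(w).
\]
By \eqref{kappa} and Cauchy's estimate on discs of radius $a/2$,
\begin{equation}\label{Phi}
\Phi(w),\ \Phi_r(w)\ll a^B|w|^{-B-1}\qquad(\Re w=a).
\end{equation}
Let
\[
c_n=\Big(1-\frac{2\log n}L\Big)^r\frac1{2\pi i}\int_{(2)}n^{-w}\Phi(w)\,dw=\frac1{2\pi i}\int_{(a)}n^{-w}\Phi_r(w)\,dw,
\]
the second form coming from a shift of contour and integration by parts. If $\kappa$ were replaced by $1$ we would have $c_1=1$. Since $\kappa(w)=1+O(|w|)$ on the line $\Re w=a$, it follows that $c_1=1+O(a)$. The first form gives $c_n\ll(\log2n)^r(\xi/n)^2$, whence
\begin{equation}\label{tail}
\sum_{n>\xi^2}|c_n|n^{-1/2}\ll\xi^{-1/2}.
\end{equation}
We set $D=\sum_{n\le\xi^2}c_nX(n)n^{-1/2}$.

Take $X(p)=p^{-it}$ with $t\in I$. By \eqref{tail},
\[
D=\frac1{2\pi i}\int_{(2)}F_r(\half+it+w)\Phi(w)\,dw+O(1).
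\]
By \eqref{kappa} we may truncate the integral at $|\Im w|=U$ and move it to $\Re w=a$, at a cost of $O(1)$. Thus
\begin{equation}\label{Dbound}
D\ll1+\frac1a\int_{-U}^U|F_r(\half+a+it+iu)|\,(1+|u|/a)^{-B-1}\,du.
\end{equation}
Since $a^2+v^2\ll(1+|u|/a)^2(a^2+(v-u)^2)$, Lemma \ref{poisson} shows that for $|u|\le U$ we have
\[
|F_r(\half+a+it+iu)|^{2k}\ll(1+|u|/a)^2\,\Psi(t),\qquad\Psi(t)=1+\int_{-2U}^{2U}|F_r(\half+it+iv)|^{2k}\frac{a\,dv}{a^2+v^2}.
\]
Inserting this in \eqref{Dbound} and using $B>1/k$, we get $|D|^{2k}\ll\Psi(t)$. Therefore
\[
\int_I|D|^{2k}\,dt\ll H+\int_{T+U+3}^{T+H-U-3}|F_r(\half+it)|^{2k}\,dt,
\]
and it is enough to prove that
\begin{equation}\label{goal}
\int_I|D|^{2k}\,dt\gg H(\log H)^{k^2}.
\end{equation}

Let $\eta>0$ be a small constant, and take
\[
y=\xi^\eta,\qquad Y=\xi^2,\qquad K=\lceil\eta^{-1/3}\rceil.
\]
Until $\eta$ is chosen, implied constants are independent of it, and $o(1)$ refers to $T\to\infty$ with $\eta$ fixed. The product $P(w)Q(w)$ is the absolutely convergent sum of $X(n)n^{-1/2-w}$ over those $n$ with no prime factor exceeding $Y$. So \eqref{tail} gives
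\[
\frac D{P(0)}=\frac1{2\pi i}\int_{(a)}\frac{P(w)}{P(0)}\,Q(w)\,\Phi_r(w)\,dw+O\Big(\frac{\xi^{-1/2}}{|P(0)|}\Big).
\]
Here $Q(w)$ is independent of $P$ and has mean $1$, and $|w|\log y=\eta|w|/a$. If $B$ is large enough, then \eqref{ratio}, \eqref{others} and \eqref{Phi} yield
\[
\E_k\big(D/P(0)\big)=c_1+O(\eta^{1/2})+o(1)\quad\text{and}\quad\|D/P(0)\|_4\ll\eta^{-C}.
\]
Put $G=DA_{-1}(0)$. By Lemma \ref{poly} and H\"older's inequality,
\[
\E_k\big(G|\Omega|^2\big)=1+O\big(\eta^{1/2}+\eta^{-C}2^{-K/2}\big)+o(1)\quad\text{and}\quad\|G\Omega\|_2^2\ll\eta^{-C_0},
\]
where $C_0$ depends only on $k$.

For small $\eta$ we have $\xi^2y^{12K^2}\le\xi^3=o(|I|)$. Hence Lemma \ref{transfer} applies, with $\delta=o(1)$, to $G$ and to $G+i^j$ for $0\le j\le3$. Polarization gives $\int_IG\,d\mu=\E_k(G|\Omega|^2)+o(1)$. So if $\eta$ is small and $T$ is large, then
\[
\mu(I)\le2,\qquad\Big|\int_IG\,d\mu\Big|\ge\frac34,\qquad\int_I|G|^2\,d\mu\ll\eta^{-C_0}.
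\]
By the Cauchy--Schwarz inequality, the set $\mathcal G$ of $t\in I$ with $|G|\ge\frac14$ has $\mu(\mathcal G)\gg\eta^{C_0}$. On the other hand $\mu(\mathcal E)\ll_n\eta^{n/3}$. We fix $n>3C_0$, and then fix $\eta$ so small that $\mu(\mathcal E)\le\frac12\mu(\mathcal G)$.

On $\mathcal G\setminus\mathcal E$, Lemma \ref{poly} gives $|D|\gg|P(0)|$, and hence $|D|^{2k}\gg|A_k(0)|^2$. Thus
\[
\int_I|D|^{2k}\,dt\gg S\,|I|\,\mu(\mathcal G\setminus\mathcal E)\gg H(\log H)^{k^2}.
\]
This is \eqref{goal}, and Theorem \ref{B} is proved.

\section{Proof of Theorem \ref{Cth}}

We may suppose that $\varepsilon\le\frac1{10}$. By subdividing the interval, we may also suppose that $H=T^{1/2+\varepsilon}$. Let $\eta>0$ be a small constant and $\Delta$ a large one, and put
\[
I=[T+1,T+H-1],\qquad y=T^\eta,\qquad Y=T,\qquad K=\lceil\eta^{-1/3}\rceil,\qquad h=\Delta/L.
\]
We take $\eta$ so small that $y^{6K^2}\le T^{\varepsilon/10}$. Until $\eta$ and $\Delta$ are chosen, implied constants are independent of them unless a subscript says otherwise.

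The approximate functional equation (Theorem 4.13 of \cite{T}) states that
\[
\zeta(\half+it)=\sum_{n\le x_1}n^{-1/2-it}+\chi(\half+it)\sum_{n\le x_2}n^{-1/2+it}+O\big(x_1^{-1/2}\log t+x_2^{-1/2}\big)
\]
when $2\pi x_1x_2=t$ and $x_1,x_2\ge1$. Let $T\le t\le T+H$, and take $x_1=e^{Lv}$ with $|v-\frac12|\le\varepsilon/2$. Replacing $x_2$ by $e^{L(1-v)}$ costs $O(x_2^{-1/2}+x_2^{1/2}H/T)=O(T^{-1/8})$. We average over $v$ against a smooth probability density that is symmetric about $\frac12$. Both sums then carry the same real weight $V(\log n/L)$, where $V$ is smooth, $V(0)=1$, and $V(v)=0$ for $v\ge(1+\varepsilon)/2$. After altering $V$ on the negative axis, we may assume that it has compact support. Put
\[
D(u)=\sum_nV\Big(\frac{\log n}L\Big)\frac{X(n)}{n^{1/2+iu}}.
\]
For $t\in I$ and $|u|\le1$ we have $\theta(t+u)=\theta(t)+Lu/2+O(H/T)$ and $D(u)\ll T^{(1+\varepsilon)/4}$. So, with $X(p)=p^{-it}$,
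\begin{equation}\label{afe}
Z(t+u)=2\Re\big(e^{i\theta(t)}e^{iLu/2}D(u)\big)+O(T^{-1/8}).
\end{equation}

Let $M(u)=A_{-1/2}(u)$. Fix a smooth probability density $\phi$ supported in $(-1,1)$. For $b\in\{-2,0,2\}$ and $j\in\{0,1,2\}$ put $\phi_b(u)=h^{-1}\phi(u/h-b)$ and
\[
J_{b,j}=\int\phi_b(u)\,e^{ijLu/2}\,D(u)\,M(u)^{2-j}\,\overline{M(u)}^{\,j}\,du.
\]
By \eqref{afe} and \eqref{trivial},
\begin{align}
\int\phi_b(u)Z(t+u)|M(u)|^2\,du&=2\Re\big(e^{i\theta(t)}J_{b,1}\big)+o(1),\label{signed}\\
\int\phi_b(u)Z(t+u)e^{-iLu/2}M(u)^2\,du&=e^{i\theta(t)}J_{b,0}+e^{-i\theta(t)}\overline{J_{b,2}}+o(1).\label{unsigned}
\end{align}
Let $e_0=1$ and $e_1=e_2=0$. We claim that
\begin{equation}\label{Jclaim}
\|(J_{b,j}-e_j)\Omega\|_2\ll\eta^{1/2}+\eta^{-C}2^{-K/2}+O_\eta(\Delta^{-1/3})+o(1).
\end{equation}

To see this, write $V(v)=\int\widehat V(x)e^{-ixv}dx$, where $\widehat V$ decays rapidly and has integral $1$. Then
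\begin{equation}\label{fourier}
D(u)=\int\widehat V(x)\,P(iu+ix/L)\,Q(iu+ix/L)\,dx,
\end{equation}
and Lemma \ref{euler} gives $\|D(u)/P(iu)\|_q\ll\eta^{-C}$ uniformly in $u$. By Lemma \ref{poly} and the inequalities of H\"older and Minkowski, we may therefore replace $\Omega$ by $1$ and $M(u)$ by $P(iu)^{-1/2}$ in \eqref{Jclaim}, at a cost of $O(\eta^{-C}2^{-K/2})$. This turns $J_{b,j}$ into
\begin{equation}\label{model}
\int\widehat V(x)\int\phi_b(u)\,e^{ijLu/2}\,G_j(u,x)\,Q(iu+ix/L)\,du\,dx,
\end{equation}
where
\[
G_j(u,x)=\frac{P(iu+ix/L)}{P(iu)}\Big(\frac{P(iu)}{|P(iu)|}\Big)^j.
\]
Since $\log y\ll\eta L$, Lemma \ref{euler} shows that, uniformly in $u$,
\[
\|G_j\|_2\ll(1+|x|)^C,\qquad\|G_0-1\|_2\ll\eta^{1/2}(1+|x|)^C,\qquad\|\partial_uG_j\|_2\ll\eta L(1+|x|)^C.
\]

In \eqref{model} write $Q=1+(Q-1)$. When $j=0$, the term $1$ contributes $1$ plus an error of norm $O(\eta^{1/2})$. When $j=1$ or $2$, an integration by parts in $u$ shows that its contribution has norm $O(1/\Delta+\eta)$.

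For the term $Q-1$ we use the independence of $P$ and $Q$. The squared norm of the inner integral is
\begin{equation}\label{cov}
\ll(1+|x|)^C\iint\phi_b(u)\phi_b(u')\,|\Gamma(u-u')|\,du\,du',
\end{equation}
where $\Gamma$ is the covariance function of $Q$ on the imaginary axis, namely
\[
\Gamma(v)=\prod_{y<p\le T}\big(1-p^{-1-iv}\big)^{-1}-1.
\]
For $|v|\le2h$, Mertens' estimate and partial summation give
\[
\sum_{y<p\le T}p^{-1-iv}=\int_{\log y}^{\log T}e^{-iv\tau}\,\frac{d\tau}\tau+o(1).
\]
The integral is $O_\eta((1+L|v|)^{-1})$, so $\Gamma(v)\ll_\eta(1+L|v|)^{-1}+o(1)$. Hence the double integral in \eqref{cov} is $O_\eta(\Delta^{-1}\log\Delta)+o(1)$. Integrating the resulting bound for the norm against $|\widehat V(x)|$ completes the proof of \eqref{Jclaim}.

Lemma \ref{transfer} applies to $J_{b,j}-e_j$ with $\delta=o(1)$, because $T^{(1+\varepsilon)/2}y^{18K^2}=o(H)$. We now fix $\eta$ sufficiently small, and then $\Delta$ sufficiently large. By \eqref{Jclaim}, Lemma \ref{transfer} and Chebyshev's inequality, this can be done so that for large $T$ we have $\mu(I\setminus\mathcal E)\ge\frac9{10}$, and
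\begin{equation}\label{close}
|J_{b,j}-e_j|\le\tfrac1{10}\qquad\text{for all $b$ and $j$}
\end{equation}
outside a set of $\mu$-measure at most $\frac1{10}$. From now on implied constants may depend on $\eta$ and $\Delta$.

For $|u|\le3h$, each of the polynomials
\[
M(u)A_{1/2}(0),\qquad D(u)A_{-1}(0),\qquad hD'(u)A_{-1}(0)
\]
has bounded mean square with respect to $\mu$. This follows from \eqref{fourier} and Lemmas \ref{euler}--\ref{transfer}, since $|u|\log y\ll1$ and since $hD'(u)$ is $D(u)$ with $V(v)$ replaced by $-i\Delta vV(v)$. By Markov's inequality,
\begin{equation}\label{size}
\frac1h\int_{-3h}^{3h}\Big\{|M(u)A_{1/2}(0)|^2+\big(|D(u)|^2+h^2|D'(u)|^2\big)|A_{-1}(0)|^2\Big\}\,du\ll1
\end{equation}
outside a set of $\mu$-measure at most $\frac1{10}$. Let $\mathcal G$ be the set of $t\in I\setminus\mathcal E$ at which \eqref{close} and \eqref{size} hold. Then $\mu(\mathcal G)\ge\frac12$.

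Let $t\in\mathcal G$, so that $|A_\alpha(0)|\asymp|P(0)|^\alpha$. By \eqref{signed}, \eqref{unsigned} and \eqref{close}, for each $b$ we have
\[
\Big|\int\phi_b(u)Z(t+u)|M(u)|^2du\Big|<\frac12<\int\phi_b(u)|Z(t+u)|\,|M(u)|^2du.
\]
Taking $b=\pm2$, we see that $Z$ changes sign in each of $(t-3h,t-h)$ and $(t+h,t+3h)$. By \eqref{size} we have $\int\phi_0|M|^2\ll1/|P(0)|$, so the case $b=0$ gives a point $t_0\in[t-h,t+h]$ with $|Z(t_0)|\gg|P(0)|$. In the other direction, \eqref{size} gives
\[
\max_{|u|\le3h}|D(u)|^2\ll\frac1h\int_{-3h}^{3h}\big(|D(u)|^2+h^2|D'(u)|^2\big)\,du\ll|P(0)|^2.
\]
Also $|P(0)|\asymp1/|A_{-1}(0)|\ge T^{-1/8}$ by \eqref{trivial}. So \eqref{afe} shows that $Z(t+u)\ll|P(0)|$ for $|u|\le3h$.

It follows that the consecutive zeros $\gamma_0<\gamma_0^+$ of $Z$ on either side of $t_0$ lie in $(t-3h,t+3h)$, and that $m_0(\gamma_0)\asymp|P(0)|$. Whatever the sign of $k$, we conclude that
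\[
\sum_{t-3h<\gamma_0<\gamma_0^+<t+3h}m_0(\gamma_0)^{2k}\gg|A_k(0)|^2\qquad(t\in\mathcal G).
\]
Integrating over $\mathcal G$ with respect to $dt$, we obtain
\[
6h\sum_{T<\gamma_0<\gamma_0^+\le T+H}m_0(\gamma_0)^{2k}\gg S\,|I|\,\mu(\mathcal G)\gg H(\log T)^{k^2}.
\]
Since $h\ll1/\log T$, this proves Theorem \ref{Cth}.

\section{Proof of Theorem \ref{D}}

Without RH the stationary points of $Z$ might cluster in places where $Z$ is nearly constant. We therefore count them on intervals just long enough for $Z$ to vary appreciably.

Let $x\in[T,2T]$. For $J=[x-R,x+R]$ write $m_J=\max_J|Z|$, and consider the condition
\begin{equation}\label{osc}
\max_JZ-\min_JZ\ge\tfrac12m_J.
\end{equation}
Let $R$ be the least number in $[1/L,\frac1{10}]$ for which \eqref{osc} holds, and take $R=\frac1{10}$ if there is none. Let $J=J(x)$ be the corresponding interval. We have
\begin{equation}\label{flat}
m_J^{2k}\ll W(t)\qquad\text{for all }t\in J.
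\end{equation}
If $R=1/L$ this is immediate from Lemma \ref{maximal}. If $R>1/L$, then by minimality and continuity the left side of \eqref{osc} is at most $\frac12m_J$. Thus $|Z|\ge\frac12m_J$ throughout $J$, and Lemma \ref{maximal} again gives \eqref{flat}.

Let $n_J$ be the number of zeros of $Z'$ in $J$, and put $Z^*=Z^*(x,1/L)$. We claim that
\begin{equation}\label{count}
n_J\ll LR+\log^+(Z^*/m_J).
\end{equation}
Suppose first that \eqref{osc} holds. Then $|Z'(x_0)|\ge m_J/(4R)$ for some $x_0\in J$. By Lemma \ref{growth} we have $|Z(z)|\le Z^*e^{O(LR)}$ for $|z-x|\le6R$, and so $|Z'(z)|\le R^{-1}Z^*e^{O(LR)}$ for $|z-x_0|\le4R$. Since $J$ lies in the disc $|z-x_0|\le2R$, Jensen's formula gives \eqref{count}.

If \eqref{osc} fails, then $R=\frac1{10}$. The point $z_0=x-2i$ corresponds to $s=\frac52+ix$, and there $|Z(z_0)|\gg1$ and $|Z'(z_0)/Z(z_0)|=L/2+O(1)$ by \eqref{stirling}. Also $|Z'(z)|\le T^{O(1)}$ for $|z-z_0|\le4$, while $J$ lies in the disc $|z-z_0|\le3$. Jensen's formula gives $n_J\ll L$, and \eqref{count} holds in this case too.

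Now $m_J^{2k}\log^+(Z^*/m_J)\ll(Z^*)^{2k}\ll W(x)$ by Lemma \ref{maximal}. Hence \eqref{count}, \eqref{flat} and \eqref{slow} show that
\[
\sum_{\substack{\lambda\in J\\ Z'(\lambda)=0}}|Z(\lambda)|^{2k}\le n_J\,m_J^{2k}\ll LR\,m_J^{2k}+W(x)\ll L\int_JW(t)\,dt.
\]
Consider the finitely many intervals $J(\lambda)$ with $T<\lambda\le2T$ and $Z'(\lambda)=0$, and choose a minimal subfamily with the same union. No point lies in more than two of the chosen intervals. Summing over them, we obtain
\[
\sum_{\substack{T<\lambda\le2T\\ Z'(\lambda)=0}}|Z(\lambda)|^{2k}\ll L\int_{T-1}^{2T+1}W(t)\,dt\ll L\Big(T+\int_{T/2}^{3T}|Z(t)|^{2k}\,dt\Big),
\]
which is Theorem \ref{D}.

\begin{thebibliography}{99}

\bibitem{C} J. B. Conrey, \emph{The fourth moment of derivatives of the Riemann zeta-function}, Quart. J. Math. Oxford (2) \textbf{39} (1988), 21--36.

\bibitem{CG} J. B. Conrey and A. Ghosh, \emph{A mean value theorem for the Riemann zeta-function at its relative extrema on the critical line}, J. London Math. Soc. (2) \textbf{32} (1985), 193--202.

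\bibitem{CH} M. J. Curran and A. Heycock, \emph{Sharp bounds for joint moments of the Riemann zeta function}, arXiv:2403.00902.

\bibitem{Hall} R. R. Hall, \emph{On the extreme values of the Riemann zeta-function between its zeros on the critical line}, J. Reine Angew. Math. \textbf{560} (2003), 29--41.

\bibitem{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{HRS} W. Heap, M. Radziwi\l\l\ and K. Soundararajan, \emph{Sharp upper bounds for fractional moments of the Riemann zeta function}, Q. J. Math. \textbf{70} (2019), 1387--1396.

\bibitem{HS} W. Heap and K. Soundararajan, \emph{Lower bounds for moments of zeta and $L$-functions revisited}, Mathematika \textbf{68} (2022), 1--14.

\bibitem{HLP} C. Hughes, S. Lugmayer and A. Pearce-Crump, \emph{The second moment of the Riemann zeta function at its local extrema}, arXiv:2411.05573.

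\bibitem{I} A. Ivi\'c, \emph{On certain moments of Hardy's function $Z(t)$ over short intervals}, arXiv:1612.01698.

\bibitem{M} M. B. Milinovich, \emph{Moments of the Riemann zeta-function at its relative extrema on the critical line}, Bull. London Math. Soc. \textbf{43} (2011), 1119--1129.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{P} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem{R} K. Ramachandra, \emph{On the mean-value and omega-theorems for the Riemann zeta-function}, Tata Institute of Fundamental Research, Bombay, 1995.

\bibitem{Se} A. Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid. Akad. Oslo I (1942), no. 10, 1--59.

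\bibitem{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
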